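# Exact Hypotheses for the Isomorphisms between Models of Mixed Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goubault-Larrecq proved that the powercone and prevision models of mixed choice over a space $X$ are isomorphic, under hypotheses on $X$ in the angelic and erratic cases. We weaken those hypotheses and show that they cannot be removed. The erratic isomorphism, stated with quasi-lenses, holds whenever the unbounded angelic one does; neither almost open addition nor compactness is needed. It holds with ordinary lenses over every quasi-Polish space, but not over every algebraic dcpo. We extend the angelic isomorphism to spaces whose cone of lower semicontinuous maps need not be locally convex. For sober Borel subspaces of $\mathcal P(\mathbb N)$, it holds exactly when the space is quasi-Polish; in particular it fails over $\mathbb Q$. Finally, local convexity does not suffice in the normalized angelic case, which settles a question left open in Goubault-Larrecq's revised paper.

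## 1 Introduction

Suppose that a program may both toss coins and hand decisions over to its environment. Its meaning must then live in a space that combines probabilistic and non-deterministic choice over a space $X$ of values. We compare two constructions of such a space.

1. A *powercone* consists of convex sets of continuous valuations on $X$ [Mis00, TKP09]. The sets are closed in the angelic case, compact saturated in the demonic case, and lenses in the erratic case.
2. A space of *previsions* consists of functionals on the cone $\mathcal LX$ of lower semicontinuous maps from $X$ to $[0,\infty]$ [GL07, KP09]. These are sublinear in the angelic case and superlinear in the demonic case. In the erratic case one uses pairs of them, called forks.

Both constructions have unbounded, subnormalized and normalized versions. A set of valuations yields a prevision by taking suprema or infima of integrals, and the question is when this map is an isomorphism.

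Keimel and Plotkin treated continuous dcpos, assumed coherent in the erratic case [KP09, KP17]. The most general results we know are Goubault-Larrecq's [GL17], as corrected in [GL24].

- The demonic isomorphism holds for every space.
- The angelic one holds if $\mathcal LX$ is locally convex. In the normalized case, [GL24] adds one of three further conditions and leaves open whether any is needed.
- The erratic one holds if $\mathcal LX$ is locally convex, its addition is almost open, and, in the normalized case, $X$ is compact.

The same hypotheses are used in [GL24b], and the angelic ones in [GL26].

We obtain the following improvements. Call $X$ *$\mathtt{AP}$-exact* if every sublinear prevision on $X$ is a supremum of linear ones.

1. Over an $\mathtt{AP}$-exact space, forks are homeomorphic to convex quasi-lenses of valuations, in all three versions. Exactness is also necessary in the unbounded and subnormalized versions (Theorem 4.3).
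2. Ordinary lenses suffice over every quasi-Polish space, hence over every countably based continuous dcpo, coherent or not. In the normalized version they also suffice over every regular space (Theorem 4.4).
3. All three angelic isomorphisms hold over countable intersections of resolvable subsets of locally compact sober spaces (Theorem 4.1). This class contains the LCS-complete spaces, and also spaces for which $\mathcal LX$ is not locally convex.

One would like to have no hypothesis at all. We show that this is impossible, and locate the boundary for a large class of spaces.

4. For a sober Borel subspace $X$ of $\mathcal P(\mathbb N)$, each angelic isomorphism holds if and only if $\mathcal LX$ is locally convex, if and only if $X$ is quasi-Polish (Theorem 5.3). Within this class, that answers the question which closes [GL24, Section 5].
5. The normalized angelic isomorphism can fail although $\mathcal LX$ is locally convex (Theorem 5.4). So the statement of [GL17] that was weakened in [GL24] is false.
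6. Lenses cannot replace quasi-lenses over all algebraic dcpos (Theorem 5.5).

Local convexity of $\mathcal LX$ is also discussed in [GLb]. We claim no priority for the bare fact that it can fail; our counterexamples concern the isomorphisms themselves.

The main idea is that a sublinear prevision determines which basic open sets meet the convex set of valuations that it represents. Walley's condition on forks thereby becomes a density statement, and so does the fact that a prevision lives on a subspace. Baire category turns density into existence. The counterexamples are situations where that last step fails.

*Outline.* Section 2 fixes notation and lists the results we import. Section 3 shows that powercones always embed into spaces of previsions, and identifies the images. The isomorphisms follow in Section 4. Section 5 contains the counterexamples and the Borel classification, and Section 6 concludes.

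## 2 Preliminaries

*Topology.* Our terminology is that of [GHK+03, GL24]. The arrows $\uparrow,\downarrow$ refer to the specialization ordering. The powerset $\mathcal P(\mathbb N)$ has the Scott topology of inclusion.

A *$\Pi^0_2$ subset* is a countable intersection of sets $U\cup A$ with $U$ open and $A$ closed. A space is *quasi-Polish* if it is homeomorphic to a $\Pi^0_2$ subset of $\mathcal P(\mathbb N)$. It is *LCS-complete* if it is homeomorphic to a $G_\delta$ subset of a locally compact sober space. Polish spaces and countably based continuous dcpos are quasi-Polish. Quasi-Polish spaces are countably based, Baire and LCS-complete, and their $\Pi^0_2$ subspaces are quasi-Polish [dB13, dBGJL19].

*Valuations, Previsions, Forks.* The cone $\mathcal LX$ has the Scott topology, $\mathbf 1$ is the constant function $1$, and $0\cdot\infty=0$. For locally compact $X$, $\mathcal LX$ is a continuous lattice [GHK+03, Proposition II-4.6].

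A *prevision* is a Scott-continuous, positively homogeneous map $F\colon\mathcal LX\to[0,\infty]$. It is *Hoare* if subadditive, *Smyth* if superadditive, and *linear* if additive. It is *subnormalized* (resp. *normalized*) if $F(\mathbf 1+h)\le 1+F(h)$ (resp. $=$) for all $h$. We identify a linear prevision $G$ with the continuous valuation $U\mapsto G(\chi_U)$.

A *fork* is a pair $(F^-,F^+)$ of a Smyth and a Hoare prevision that satisfies Walley's condition
$$F^-(h+h')\le F^-(h)+F^+(h')\le F^+(h+h').$$
It is (sub)normalized if both components are.

The symbol $\bullet$ stands for nothing, "$\le1$" (subnormalized) or "$1$" (normalized). We write $\mathbf V^\bullet X$, $\mathbb P^\bullet_{\mathtt{AP}}X$, $\mathbb P^\bullet_{\mathtt{DP}}X$ and $\mathbb P^\bullet_{\mathtt{ADP}}X$ for the spaces of linear previsions, Hoare previsions, Smyth previsions and forks of that type. Spaces of previsions have the weak topology, a base of which consists of the sets
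$$[\Phi]=\{F\mid F(f)>1\text{ for every }f\in\Phi\},\qquad \Phi\subseteq\mathcal LX\text{ finite}.$$
Forks are topologized as a subspace of the product.

*Powercones.* Let $D=\mathbf V^\bullet X$.

- $\mathcal H^{cvx}D$ is the space of non-empty closed convex subsets of $D$. Its subbasic open sets are $\Diamond U=\{C\mid C\cap U\ne\emptyset\}$.
- $\mathcal Q^{cvx}D$ is the space of non-empty compact saturated convex subsets. Its basic open sets are $\Box U=\{Q\mid Q\subseteq U\}$.
- A *lens* is a non-empty intersection of a compact saturated set and a closed set. The convex lenses form a space $\mathcal P\ell^{cvx}D$, whose topology is generated by the sets $\Box U$ and $\Diamond U$.

For non-empty $E\subseteq D$, let $r_{\mathtt{AP}}(E)=\sup E$ and $r_{\mathtt{DP}}(E)=\inf E$, computed pointwise. Let $s^\bullet_{\mathtt{AP}}(F)=\{G\in D\mid G\le F\}$ and $s^\bullet_{\mathtt{DP}}(F)=\{G\in D\mid F\le G\}$. The set $s^\bullet_{\mathtt{AP}}(F)$ is always closed and convex.

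A *quasi-lens* [Hec97, GL24b] is a pair $(Q,C)$, with $Q$ compact saturated and $C$ closed, such that:

- (L1) $Q\ne\emptyset$ and $Q\subseteq{\uparrow}(Q\cap C)$;
- (L2) $U\cap C$ is dense in $C$ for every open $U\supseteq Q$.

Those with $Q$ and $C$ convex form a subspace $\mathcal P\ell_q^{cvx}D$ of $\mathcal Q^{cvx}D\times\mathcal H^{cvx}D$. We put $r_{\mathtt{ADP}}(Q,C)=(\inf Q,\sup C)$.

The map $L\mapsto({\uparrow}L,cl(L))$ identifies $\mathcal P\ell^{cvx}D$ with the subspace of those $(Q,C)$ for which $Q\cap C$ is dense in $C$. Under this identification, $r_{\mathtt{ADP}}(L)=(\inf L,\sup L)$.

*Imported results.*

- **(K1)** If $q$ is a Smyth prevision, $F$ is a Hoare prevision and $q\le F$, then $q\le G\le F$ for some linear prevision $G$ [Kei08, Theorem 8.2].
- **(K2)** If a Hoare prevision $F$ is $>1$ on a convex Scott-open set $V$, then some linear prevision $G\le F$ is $>1$ on $V$. This is [Kei08, Theorem 9.1], applied to $V$ and $\{h\mid F(h)\le 1\}$.
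- **(K3)** If $\mathcal LX$ is locally convex, every Hoare prevision is a supremum of linear previsions [Kei08, Corollary 9.5].
- **(D)** For every $X$, $r_{\mathtt{DP}}\colon\mathcal Q^{cvx}\mathbf V^\bullet X\to\mathbb P^\bullet_{\mathtt{DP}}X$ is a homeomorphism with inverse $s^\bullet_{\mathtt{DP}}$. The infima defining it are attained [GL24, Theorem 4.15, Lemma 3.13].
- **(W)** If $(F^-,F^+)\in\mathbb P^\bullet_{\mathtt{ADP}}X$ and $F^-\le G'\in\mathbf V^\bullet X$, there is $G\in\mathbf V^\bullet X$ with $F^-\le G\le F^+$ and $G\le G'$ [GL24, Lemma 3.28].
- **(M)** Every continuous valuation on a locally compact sober space extends to a Borel measure [dBGJL19, Theorem 1.1].
- **(C)** A space is *consonant* if the families $\{U\mid K\subseteq U\}$, $K$ compact, form a base of the Scott topology on its lattice of open sets. If all finite copowers of $X$ are consonant, then $\mathcal LX$ is locally convex. This applies to LCS-complete spaces [dBGJL19, Lemmas 13.2, 13.6].
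- **(V)** If $X$ is quasi-Polish, so is $\mathbf VX$ [dB21]. Hence so are its $\Pi^0_2$ subspaces $\mathbf V^{\le1}X$ and $\mathbf V^1X$.
- **(S)** Let $\mathcal F$ be a family of closed subsets of a Polish space. An analytic set that cannot be covered by countably many members of $\mathcal F$ has a $G_\delta$ subset with the same property [Sol94].

**Lemma 2.1.** *Let $X$ be a subspace of $Y$, and let $P$ be a prevision on $Y$ such that $P(k)$ depends only on $k|_X$. Then $F(k|_X)=P(k)$ defines a prevision on $X$. It is Hoare, linear or (sub)normalized whenever $P$ is.*

*Proof.* Every $h\in\mathcal LX$ has an extension $h^*\in\mathcal LY$, monotonic in $h$, given by $h^*(y)=\sup_V\inf_{x\in V\cap X}h(x)$, where $V$ ranges over the open neighborhoods of $y$. The maps $ah^*$, $h_1^*+h_2^*$, $\mathbf 1+h^*$ and $\sup_ih_i^*$ extend $ah$, $h_1+h_2$, $\mathbf 1+h$ and $\sup_ih_i$ respectively. All the claims follow. ∎

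## 3 Embedding Powercones into Previsions

### 3.1 The Embedding in the Angelic Case

The first two lemmata isolate the minimax argument of [GL24, Lemma 3.9]; see also [GL24b, Lemma 6.3].

**Lemma 3.1.** *Let $E\subseteq\mathbf V^\bullet X$ be non-empty and convex, and let $F=\sup E$. Then $E$ meets $[\Phi]$ if and only if $F>1$ on the convex hull $\operatorname{conv}\Phi$. Consequently, $cl(E)=s^\bullet_{\mathtt{AP}}(F)$.*

*Proof.* If $G\in E\cap[\Phi]$, then $F\ge G>1$ on $\operatorname{conv}\Phi$.

Suppose that $E$ misses $[\Phi]$, where $\Phi=\{f_1,\dots,f_m\}$. The set
$$A=\{v\in\mathbb R_+^m\mid \exists G\in E\ \forall i,\ v_i\le G(f_i)\}$$
is non-empty, convex and disjoint from $(1,\infty)^m$. So there is $a\ne0$ with $a\cdot v\le a\cdot w$ for all $v\in A$ and $w\in(1,\infty)^m$. Necessarily $a\ge0$, and we may assume $\sum_ia_i=1$. Then $a\cdot v\le1$ on $A$, whence $F(\sum_ia_if_i)\le1$.

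Finally, $s^\bullet_{\mathtt{AP}}(F)$ is a closed convex superset of $E$ with the same supremum. It therefore meets the same basic open sets as $E$. ∎

**Lemma 3.2.** *If $\Phi$ is finite and $W\supseteq\operatorname{conv}\Phi$ is Scott-open, then $\operatorname{conv}\Phi\subseteq{\uparrow}\Psi$ for some finite $\Psi\subseteq W$.*

*Proof.* Let $\Phi=\{f_1,\dots,f_m\}$. For each $a$ in the simplex $\Delta_m$, choose $t_a<1$ such that $g_a=t_a\sum_ia_if_i\in W$. The set $\{b\in\Delta_m\mid\forall i,\ b_i\ge t_aa_i\}$ is a neighborhood of $a$, and on it $\sum_ib_if_i\ge g_a$. Finitely many of these neighborhoods cover $\Delta_m$. ∎

**Definition 3.3.** A prevision $F\in\mathbb P^\bullet_{\mathtt{AP}}X$ is *$\bullet$-exact* if $s^\bullet_{\mathtt{AP}}(F)$ is non-empty and has supremum $F$. The space $X$ is *$\mathtt{AP}_\bullet$-exact* if all elements of $\mathbb P^\bullet_{\mathtt{AP}}X$ are $\bullet$-exact. When $\bullet$ is nothing, we say *exact* and *$\mathtt{AP}$-exact*.

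By (K3), $X$ is $\mathtt{AP}$-exact if $\mathcal LX$ is locally convex. The $\mathtt{AP}_\bullet$-friendly spaces of [GL24] are $\mathtt{AP}_\bullet$-exact, by Lemma 3.5 of that paper.

**Proposition 3.4.** *For every space $X$, $r_{\mathtt{AP}}$ is a homeomorphism from $\mathcal H^{cvx}\mathbf V^\bullet X$ onto the subspace of $\bullet$-exact elements of $\mathbb P^\bullet_{\mathtt{AP}}X$. Its inverse is $s^\bullet_{\mathtt{AP}}$.*

*Proof.* The two maps are mutually inverse by Lemma 3.1 and Definition 3.3. The inverse image of $[\{h\}]$ under $r_{\mathtt{AP}}$ is $\Diamond[\{h\}]$, so $r_{\mathtt{AP}}$ is continuous.

The sets $\Diamond[\Phi]$ form a subbase. Let $C\in\Diamond[\Phi]$, and apply Lemma 3.2 to $W=\{h\mid(\sup C)(h)>1\}$. Then $\sup C\in[\Psi]$. By Lemma 3.1, $\sup C'\in[\Psi]$ implies $C'\in\Diamond[\Phi]$. Hence the inverse is continuous. ∎

We next compare the three notions of exactness. Write $h\wedge a=\min(h,a)$ and $(h-a)^+=\max(h-a,0)$, for $a\in\mathbb R_+$.

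**Lemma 3.5.** *A space is $\mathtt{AP}$-exact if and only if it is $\mathtt{AP}_{\le1}$-exact.*

*Proof.* A linear prevision below a subnormalized one is subnormalized, which gives one direction. For the other, let $F$ be a Hoare prevision and put, for $n\ge1$,
$$F_n(h)=\inf_{a\in\mathbb R_+}\bigl(na+F((h-a)^+)\bigr).$$
This map is monotonic, positively homogeneous and subadditive. Also $F_n\le F$ and $F_n(\mathbf 1)\le n$.

To check Scott-continuity, let $h=\sup_ih_i$ be a directed supremum, with $F_n(h_i)<b<\infty$ for all $i$. The map $a\mapsto F((h_i-a)^+)$ is non-increasing and right-continuous, hence lower semicontinuous. So the sets $\{a\mid na+F((h_i-a)^+)\le b\}$ form a filtered family of non-empty compact subsets of $\mathbb R_+$. A common point shows that $F_n(h)\le b$.

Thus $F_n/n\in\mathbb P^{\le1}_{\mathtt{AP}}X$, and $F_n$ is exact. If $F_n(h)<b$ for all $n$, then $F((h-b/n)^+)\le b$ for all $n$, so $F(h)\le b$. Hence $F=\sup_nF_n$ is exact. ∎

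The next lemma completes a subprobability valuation to a probability valuation. It is what lets us dispense with compactness for forks.

**Lemma 3.6.** *Let $F$ be a normalized Hoare prevision. Suppose that some Smyth prevision $F^-$ satisfies $F^-(\mathbf 1)=1$ and $F^-(h)+F(h')\le F(h+h')$ for all $h,h'$. Then every linear prevision $G'\le F$ lies below a normalized linear prevision $G\le F$.*

*Proof.* Let $c=G'(\mathbf 1)\le1$. If $c=0$, then $G'=0$, and we apply (K1) to $F^-\le F$. Otherwise let
$$q(h)=\sup_{a\in\mathbb R_+}\Bigl(F^-(h\wedge a)+\frac{1-c}{c}\,G'(h\wedge a)-a\Bigr).$$
Each term is finite and preserves directed suprema in $h$, and the term for $a=0$ is $0$. So $q$ is non-negative and Scott-continuous, and it is clearly positively homogeneous. It is superadditive because $(h+h')\wedge(a+a')\ge h\wedge a+h'\wedge a'$. Taking $a=1$ gives $q(\mathbf 1)\ge1-c$.

We have $h=h\wedge a+(h-a)^+$ and $G'(h\wedge a)\le ca$. Therefore
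$$G'(h)+F^-(h\wedge a)+\frac{1-c}{c}\,G'(h\wedge a)-a\;\le\;F^-(h\wedge a)+G'((h-a)^+)\;\le\;F(h).$$
So $G'+q\le F$, and (K1) gives a linear prevision $G$ with $G'+q\le G\le F$. Evaluating at $\mathbf 1$ yields $G(\mathbf 1)=1$. ∎

### 3.2 Exactness without Local Convexity

**Definition 3.7.** A subset $H$ of a space $Y$ is *resolvable* if every non-empty closed set has a non-empty relatively open subset that is contained in $H$ or disjoint from $H$. A space is *$H_\delta$-complete* if it is homeomorphic to a countable intersection of resolvable subsets of a locally compact sober space.

The union of an open set and a closed set is resolvable. So all $\Pi^0_2$ subspaces of locally compact sober spaces are $H_\delta$-complete, and in particular all LCS-complete spaces.

Every scattered Tychonoff space $X$ is $H_\delta$-complete too. Indeed, let $A$ be non-empty and closed in $\beta X$. Either $X\cap A$ is not dense in $A$, or an isolated point of $X\cap A$ is isolated in $A$. So $X$ is resolvable in $\beta X$.

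The chain of convex sets in the next proof is adapted from [GL24, Section 3.1].

**Lemma 3.8.** *If $F$ is a Hoare prevision on a locally compact space $Y$, then $C=s_{\mathtt{AP}}(F)$ is a Baire space.*

*Proof.* Let $O_0,O_1,\dots$ be dense open subsets of $C$, and suppose that $C$ meets $[\Phi_0]$. We construct finite sets $\Phi_0\subseteq\Phi_1\subseteq\cdots$ such that $C$ meets each $[\Phi_n]$.

Given $\Phi_n$, choose $G_n\in C$ and a finite $\Phi'\supseteq\Phi_n$ with $G_n\in C\cap[\Phi']\subseteq O_n$. Let $W=\{h\mid G_n(h)>1\}$. By Lemma 3.2 and the continuity of the lattice $\mathcal LY$, there is a finite $\Psi\subseteq W$ such that every element of $\operatorname{conv}\Phi'$ is way above an element of $\Psi$. Put $\Phi_{n+1}=\Phi'\cup\Psi$. Then $G_n\in C\cap[\Phi_{n+1}]\subseteq O_n$.

The increasing union $V=\bigcup_n{\uparrow}\operatorname{conv}\Phi_n$ is convex. It is Scott-open, since each of its elements is way above another one. We have $F>1$ on $V$, because $C$ meets every $[\Phi_n]$. By (K2), some $G\in C$ is $>1$ on $V$. This $G$ lies in $[\Phi_0]$ and in every $O_n$. ∎

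**Proposition 3.9.** *Every $H_\delta$-complete space is $\mathtt{AP}_\bullet$-exact, for all three values of $\bullet$.*

*Proof.* Let $X=\bigcap_nH_n$, where each $H_n$ is resolvable in the locally compact sober space $Y$. By Lemma 3.5, it suffices to consider $F\in\mathbb P^\bullet_{\mathtt{AP}}X$ with $\bullet$ equal to "$\le1$" or "$1$".

Let $P(k)=F(k|_X)$ for $k\in\mathcal LY$, and let $C=s_{\mathtt{AP}}(P)$. By (C) and (K3), $P=\sup C$. By (M), we may regard the elements of $C$ as Borel measures $\mu$ of mass at most $1$. We write $\mu^*$ for the outer measure. Below, $O$ denotes a non-empty open subset of $C$.

Lemma 3.1 shows that whether $C$ meets $[\Phi]$ depends only on the restrictions to $X$ of the elements of $\Phi$. Applying this to $\Phi\cup\{\chi_V/b\}$ and $\Phi\cup\{\chi_U/b\}$, we obtain:

> $(*)$ Let $U,V$ be open with $U\cap X=V\cap X$, and let $b>0$. If $\mu(V)>b$ for some $\mu\in O$, then $\mu'(U)>b$ for some $\mu'\in O$.

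Call $N\subseteq Y$ *negligible* if, for every $\epsilon>0$, every $O$ has a non-empty open subset on which $\mu^*(N)<\epsilon$. Negligible sets are closed under subsets and finite unions.

*Step 1: if $U\subseteq V$ are open and $U\cap X=V\cap X$, then $V\setminus U$ is negligible.* Let $m=\sup_{\mu\in O}\mu(V)$. If $m=0$, there is nothing to prove. Otherwise choose $b>0$ with $m-\epsilon<b<m$. By $(*)$, the open set $\{\mu\in O\mid\mu(U)>b\}$ is non-empty. On it, $\mu(V\setminus U)<\epsilon$.

*Step 2: each $Y\setminus H_n$ is negligible.* The open sets $U$ such that $U\setminus H_n$ is negligible form a directed family $\mathcal U$. Let $V$ be its union.

We claim that $V\in\mathcal U$. Given $O$ and $\epsilon$, let $m=\sup_{\mu\in O}\mu(V)$. Since the valuations are Scott-continuous, the open set $\{\mu\in O\mid\mu(U)>m-\epsilon/2\}$ is non-empty for some $U\in\mathcal U$. On it, $\mu(V\setminus U)<\epsilon/2$. It has a non-empty open subset on which also $\mu^*(U\setminus H_n)<\epsilon/2$. This proves the claim.

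Suppose $V\ne Y$. By resolvability, there is an open $W$ such that $W\setminus V$ is non-empty and is either contained in $H_n$ or disjoint from $H_n$. In the first case, $(V\cup W)\setminus H_n=V\setminus H_n$. In the second, $W\setminus V$ is negligible by Step 1. In both cases $V\cup W\in\mathcal U$, a contradiction.

*Step 3: if $F$ is normalized and $0<b<1$, the open set $\{\mu\in C\mid\mu(Y)>b\}$ is dense.* Suppose that $C$ meets $[\Phi]$. For $f\in\operatorname{conv}\Phi$ and $a\in[0,1]$,
$$P\bigl((1-a)f+(a/b)\mathbf 1\bigr)=(1-a)P(f)+a/b>1.$$
Also $P(\mathbf 1/b)>1$. By Lemma 3.1, $C$ meets $[\Phi\cup\{\mathbf 1/b\}]$.

Let $C_0$ consist of those $\mu\in C$ with $\mu^*(Y\setminus X)=0$, and also $\mu(Y)=1$ if $\bullet$ is "$1$". By Steps 2 and 3, $C_0$ contains a countable intersection of dense open sets. By Lemma 3.8 it is dense in $C$, so $\sup C_0=P$.

For $\mu\in C_0$, the integral $\int k\,d\mu$ depends only on $k|_X$. By Lemma 2.1, $\mu$ induces an element of $\mathbf V^\bullet X$ below $F$. These elements have supremum $F$. ∎

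### 3.3 The Embedding in the Erratic Case

**Lemma 3.10.** *If $(Q,C)\in\mathcal P\ell_q^{cvx}\mathbf V^\bullet X$, then $(F^-,F^+)=(\inf Q,\sup C)$ is a fork.*

*Proof.* By (D) and (L1), $F^-(h)=G(h)$ for some $G\in Q\cap C$. Hence
$$F^-(h+h')\le G(h)+G(h')\le F^-(h)+F^+(h').$$
For the second inequality, take real numbers $a<F^-(h)$ and $b<F^+(h')$. The open set $\{G\mid G(h)>a\}$ contains $Q$, and the open set $\{G\mid G(h')>b\}$ meets $C$. By (L2), some $G\in C$ lies in both. So $F^+(h+h')>a+b$. ∎

**Lemma 3.11.** *Let $(F^-,F^+)\in\mathbb P^\bullet_{\mathtt{ADP}}X$, with $F^+$ exact. Put $Q=s^\bullet_{\mathtt{DP}}(F^-)$ and $C=s^\bullet_{\mathtt{AP}}(F^+)$. Then $(Q,C)$ is a convex quasi-lens, and $r_{\mathtt{ADP}}(Q,C)=(F^-,F^+)$.*

*Proof.* The prevision $F^+$ is $\bullet$-exact. This is immediate unless $\bullet$ is "$1$", and then it follows from Lemma 3.6. So $\sup C=F^+$. By (D), $Q\in\mathcal Q^{cvx}\mathbf V^\bullet X$ and $\inf Q=F^-$. Condition (L1) follows from (W).

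For (L2), let $U\supseteq Q$ be open. By continuity of $s^\bullet_{\mathtt{DP}}$, there is a finite $\Phi$ such that $F^-\in[\Phi]$ and $s^\bullet_{\mathtt{DP}}$ maps $[\Phi]$ into $\Box U$. In particular, every $G\in\mathbf V^\bullet X\cap[\Phi]$ lies in $U$, because $G\in s^\bullet_{\mathtt{DP}}(G)$.

Suppose that $C$ meets $[\Psi]$. Then $F^+>1$ on $\operatorname{conv}\Psi$. By superlinearity, $F^+\ge F^->1$ on $\operatorname{conv}\Phi$. For $f\in\operatorname{conv}\Phi$, $g\in\operatorname{conv}\Psi$ and $a\in[0,1]$, Walley's condition gives
$$F^+(af+(1-a)g)\ge aF^-(f)+(1-a)F^+(g)>1.$$
By Lemma 3.1, $C$ meets $[\Phi\cup\Psi]\subseteq U\cap[\Psi]$. ∎

The map $r_{\mathtt{ADP}}$ is a restriction of $r_{\mathtt{DP}}\times r_{\mathtt{AP}}$, which is an embedding by (D) and Proposition 3.4. The two lemmata therefore combine as follows.

**Proposition 3.12.** *For every space $X$, $r_{\mathtt{ADP}}$ is a homeomorphism from $\mathcal P\ell_q^{cvx}\mathbf V^\bullet X$ onto the subspace of those $(F^-,F^+)\in\mathbb P^\bullet_{\mathtt{ADP}}X$ for which $F^+$ is exact.*

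## 4 The Isomorphisms

Each homeomorphism below is also an order-isomorphism for the specialization orderings.

### 4.1 The angelic cases

**Theorem 4.1 (Isomorphism, Angelic Cases).** *The map $r_{\mathtt{AP}}\colon\mathcal H^{cvx}\mathbf V^\bullet X\to\mathbb P^\bullet_{\mathtt{AP}}X$ is a homeomorphism if and only if $X$ is $\mathtt{AP}_\bullet$-exact. This holds for all three values of $\bullet$ if $X$ is $H_\delta$-complete, or if $X$ is compact and $\mathtt{AP}$-exact.*

*Proof.* Use Propositions 3.4 and 3.9. If $X$ is compact and non-empty, Lemma 3.6 applies to every normalized Hoare prevision, with $F^-(h)=\min_{x\in X}h(x)$. The empty space carries no normalized prevision. ∎

This goes beyond [GL24, Theorem 4.11] for every value of $\bullet$, as the next example shows.

**Example 4.2.** Let $X=\mathbb N^2\cup\{*\}$ be the Arens–Fort space. The points of $\mathbb N^2$ are isolated. A set containing $*$ is open if it contains all but finitely many points of all but finitely many columns $\{n\}\times\mathbb N$. This space is scattered and Tychonoff, so Theorem 4.1 applies. We show that $\mathcal LX$ is not locally convex.

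Let $W$ be the set of those $h$ such that $h(*)>1$ and $h$ exceeds $1$ somewhere in every column. It is Scott-open, because $h(*)>1$ already forces the condition on all but finitely many columns. Suppose that $2\cdot\mathbf 1\in V\subseteq W$, with $V$ convex and Scott-open.

For each $n$, Scott-openness gives $m_n$ such that $2\chi_{X\setminus B_n}\in V$, where $B_n=\{(n,m)\mid m>m_n\}$. It then gives $N$ such that $2\chi_{X\setminus A}\in V$, where $A=\{(n,m)\mid n\ge N,\ m\le m_n\}$. The average of $2\chi_{X\setminus A}$ and $2\chi_{X\setminus B_N}$ equals $1$ on column $N$. So it is not in $W$, a contradiction.

### 4.2 The erratic cases

**Theorem 4.3 (Isomorphism, Erratic Cases).** *If $X$ is $\mathtt{AP}$-exact, then $r_{\mathtt{ADP}}\colon\mathcal P\ell_q^{cvx}\mathbf V^\bullet X\to\mathbb P^\bullet_{\mathtt{ADP}}X$ is a homeomorphism for all three values of $\bullet$. This applies whenever $\mathcal LX$ is locally convex or $X$ is $H_\delta$-complete. Conversely, if the map is onto with $\bullet$ equal to nothing or "$\le1$", then $X$ is $\mathtt{AP}$-exact.*

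*Proof.* The first claim is Proposition 3.12. For the converse, $(0,F)$ is a fork for every Hoare prevision $F$, and it is subnormalized if $F$ is. Apply Proposition 3.12 and Lemma 3.5. ∎

Addition on $\mathcal LX$ is *almost open* if ${\uparrow}(U+V)$ is Scott-open for all Scott-open $U,V$. For core-compact $X$, this amounts to core-coherence; see the proof of [GL24, Lemma 3.24].

**Theorem 4.4 (Isomorphism, Erratic Cases, with Lenses).** *The map $r_{\mathtt{ADP}}\colon\mathcal P\ell^{cvx}\mathbf V^\bullet X\to\mathbb P^\bullet_{\mathtt{ADP}}X$ is a homeomorphism in each of the following cases:*

1. *$X$ is quasi-Polish;*
2. *$X$ is completely regular and $\mathtt{AP}$-exact;*
3. *$\mathcal LX$ is locally convex and has almost open addition, whether or not $X$ is compact;*
4. *$X$ is regular and $\bullet$ is "$1$".*

*Proof.* Fix $(F^-,F^+)\in\mathbb P^\bullet_{\mathtt{ADP}}X$, and define $Q$ and $C$ as in Lemma 3.11. By Proposition 3.12, it suffices to show that $F^+$ is exact and that $Q\cap C$ is dense in $C$. Exactness is known in cases 1–3. Note that any linear prevision between $F^-$ and $F^+$ belongs to $\mathbf V^\bullet X$, hence to $Q\cap C$.

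*Case 1.* By (V), $\mathbf V^\bullet X$ is countably based and $C$ is a Baire space. Being compact and saturated, $Q$ is the intersection of the countably many finite unions $U_n$ of basic open sets that contain it. Each $U_n\cap C$ is dense in $C$ by (L2). So $Q\cap C$ is dense in $C$.

*Case 2.* We show that every $G'\in C$ lies below an element of $Q\cap C$, which implies density. Let
$$q(h)=\sup\{F^-(f)+G'(g)\mid f+g\le h\},$$
where $f,g$ range over the non-negative bounded real functions that are continuous in the usual sense. Then $q$ is superlinear and monotonic, and $q\le F^+$ by Walley's condition. By complete regularity, every $h$ is a directed supremum of such functions, so $q\ge F^-$ and $q\ge G'$.

To see that $q$ is Scott-continuous, let $f+g\le h=\sup_ih_i$, a directed supremum. The non-negative bounded continuous functions $c$ that lie below some $h_i$ form a directed family with supremum $h$. Put $\theta_c=\min(1,c/(f+g))$ where $f+g>0$, and $\theta_c=0$ elsewhere. The functions $\theta_cf$ and $\theta_cg$ are continuous, increase to $f$ and $g$, and have sum at most $c$. Hence $F^-(f)+G'(g)\le\sup_iq(h_i)$. Now apply (K1) to $q\le F^+$.

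*Case 3.* Under these hypotheses, the unbounded case of [GL24, Lemma 3.29] states that every linear $G'\le F^+$ lies below a linear $G$ with $F^-\le G\le F^+$. That case does not assume compactness, and we have noted that $G\in Q\cap C$.

*Case 4.* By Lemma 3.1, it is enough to show that $\sup(Q\cap C)=F^+$. Let $b<F^+(h)$. By Scott-continuity and regularity, there are $\epsilon>0$ and open sets $U_i,V_i$ ($1\le i\le n$) with $cl(V_i)\subseteq U_i$ and $\epsilon\sum_i\chi_{U_i}\le h$, such that $h_1=\epsilon\sum_i\chi_{V_i}$ satisfies $F^+(h_1)>b$.

Put $k=\epsilon\sum_i\chi_{X\setminus cl(V_i)}$. Then $h_1+k\le n\epsilon\mathbf 1\le h+k$. Walley's condition gives $F^-(k)+F^+(h_1)\le n\epsilon$. By (D) and (W), some $G\in Q\cap C$ has $G(k)=F^-(k)$. Since $G$ is normalized,
$$G(h)\ge n\epsilon-F^-(k)\ge F^+(h_1)>b.\qquad∎$$

## 5 Where the Isomorphisms Fail

### 5.1 The rationals, and Borel spaces

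The following construction was suggested by the classical fact that localic products of subspaces of $\mathbb R$ need not be spatial [Joh82, Section II.2].

**Lemma 5.1.** *Let $X\subseteq Y$, and let $T\subseteq Y\times Y$ be non-empty. Assume that, whenever an open rectangle $V_1\times V_2$ meets $T$ and $e\in\{1,2\}$, some $(y_1,y_2)\in T\cap(V_1\times V_2)$ has $y_e\in{\uparrow}(X\cap V_e)$. Then*
$$P(k)=\sup_{(y_1,y_2)\in T}\tfrac12\bigl(k(y_1)+k(y_2)\bigr)$$
*depends only on $k|_X$. It therefore induces a normalized Hoare prevision $F_T$ on $X$.*

*Proof.* Let $k|_X=k'|_X$ and $b_1,b_2\in\mathbb R$. Put $V_e=\{k>b_e\}$ and $V'_e=\{k'>b_e\}$, so that ${\uparrow}(X\cap V_e)\subseteq V'_e$. If $T$ meets $V_1\times V_2$, the hypothesis shows that it meets $V_1'\times V_2$, and then that it meets $V'_1\times V'_2$. Hence $P(k)\le P(k')$. We conclude by symmetry and Lemma 2.1. ∎

**Example 5.2.** Take $X=\mathbb Q$, $Y=\mathbb R$ and $T=\{(y,y+\sqrt2)\mid y\in\mathbb R\}$. Lemma 5.1 applies, and $F_T(\mathbf 1)=1$.

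Let $G\le F_T$ be linear. By (M), $k\mapsto G(k|_{\mathbb Q})$ is integration against a finite Borel measure $\mu$ on $\mathbb R$. The measure of an open set depends only on its trace on $\mathbb Q$. So compact sets of irrationals are null, and $\mu$ is carried by $\mathbb Q$.

A finite set $E\subseteq\mathbb Q$ has an open neighborhood $B$ disjoint from $B+\sqrt2$. Thus $\mu(E)\le P(\chi_B)\le\frac12$, and so $G(\mathbf 1)\le\frac12$. All three angelic isomorphisms fail over $\mathbb Q$.

The same obstruction occurs in every sober Borel space that is not quasi-Polish. The next theorem is in the spirit of de Brecht's generalization of Hurewicz's theorem [dB18], although the proof relies on Solecki's theorem instead.

**Theorem 5.3.** *Let $X$ be a sober space homeomorphic to a Borel subset of $\mathcal P(\mathbb N)$, for example a Borel subset of a Polish space. The following are equivalent:*

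1. *$X$ is quasi-Polish;*
2. *$\mathcal LX$ is locally convex;*
3. *the angelic isomorphism holds for one, equivalently for all, of the three values of $\bullet$;*
4. *the erratic isomorphism holds, with lenses or with quasi-lenses, for $\bullet$ equal to nothing or "$\le1$".*

*Proof.* Statement 1 implies the others, by (C) and Theorems 4.1, 4.3 and 4.4. Each of 2, 3 and 4 implies that all normalized Hoare previsions on $X$ are exact. So we assume that $X\subseteq Y=\mathcal P(\mathbb N)$ is not quasi-Polish, and we construct one that is not exact.

We also use the Cantor topology on $Y$, which is finer than the Scott topology and has the same Borel sets. The *basic* Scott-open sets ${\uparrow}d$, with $d$ finite, are Cantor-clopen. If $N$ is Cantor-closed, compactness shows two things. First, ${\downarrow}N$ is Scott-closed. Second, ${\uparrow}N$ is the filtered intersection of the finite unions of basic sets that contain $N$.

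For a basic set $V$, put $A_V={\uparrow}(X\cap V)$. This set is analytic. It therefore has the Baire property in every Polish subspace, and is universally measurable [Kec95].

*Step 1: every $y\notin X$ lies in $V\setminus A_V$ for some basic $V$.* Otherwise, the closed subset $X\cap{\downarrow}y$ of $X$ meets a Scott-open set exactly when that set contains $y$. It is then irreducible, hence the closure in $X$ of a point $x$. The points $x$ and $y$ have the same neighborhoods, so $y=x\in X$.

*Step 2: there are a basic set $U$, a non-empty Cantor-closed set $K\subseteq U$, and a dense $G_\delta$ subset $H$ of $K$, such that $H\cap A_U=\emptyset$ and $A_V\cap K$ is dense in $V\cap K$ for every basic $V$.* In this step and the next, unqualified topological terms refer to the Cantor topology.

Let $\mathcal F$ be the family of those sets $V\cap A$, with $V$ basic and $A$ Scott-closed, that are disjoint from $X$. Its members are closed. Since $X$ is not $\Pi^0_2$ in the Scott topology, countably many of them cannot cover $Y\setminus X$. By (S), some $G_\delta$ set $H_0\subseteq Y\setminus X$ cannot be so covered either.

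Remove from $H_0$ all its relatively open subsets that can be so covered. What remains is a non-empty Polish space $H_1$, and no non-empty open subset of $H_1$ is contained in a member of $\mathcal F$.

By Step 1, $H_1\cap(U\setminus A_U)$ is non-meager in $H_1$ for some basic $U$. By the Baire property, it contains a $G_\delta$ set $H$ that is dense in a non-empty open subset of $H_1$. Let $K$ be the closure of $H$ in $Y$. Then $K\subseteq U$, and no non-empty open subset of $K$ is contained in a member of $\mathcal F$.

Let $O\subseteq V\cap K$ be non-empty and clopen in $K$. Since $O\subseteq V\cap{\downarrow}O$, the latter set is not in $\mathcal F$, so it meets $X$. This means that $O$ meets $A_V$, as required.

*Step 3: construction of $T$.* The set $Z=(H\times K)\cup(K\times H)$ is a $G_\delta$ subset of $K^2$. Fix a complete compatible metric on it. By Step 2, each of the countably many sets
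$$D_{e,V}=\{(y_1,y_2)\in Z\mid y_e\notin V\text{ or }y_e\in A_V\}\qquad(e\in\{1,2\},\ V\text{ basic})$$
is dense in $Z$. Enumerate them as $D_0,D_1,\dots$.

Let $E_0\subseteq Z$ be a singleton. Obtain $E_{n+1}$ from $E_n$ by adding, for each $p\in E_n$ and each $j\le n$, one point of $D_j$ within distance $2^{-n}$ of $p$. The union of the $E_n$ is totally bounded, so its closure $T$ in $Z$ is compact. Moreover, every $D_j\cap T$ is dense in $T$.

Suppose that a Scott-open rectangle $V_1\times V_2$ meets $T$, and let $e\in\{1,2\}$. We may shrink $V_e$ to a basic set while keeping this property. Then $T\cap(V_1\times V_2)$ meets $D_{e,V_e}$. So Lemma 5.1 applies.

Since $T\subseteq U\times U$, we have $F_T(\chi_{U\cap X})=1$. Since $H\cap A_U=\emptyset$, we have $T\cap(A_U\times A_U)=\emptyset$.

*Step 4: every linear $G\le F_T$ satisfies $G(\chi_{U\cap X})\le\frac12$.* By (M), there is a finite Borel measure $\mu$ on $Y$ with $\mu(V)=G(\chi_{V\cap X})$ for all Scott-open $V$. It is inner regular with respect to Cantor-closed sets.

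If $N\subseteq U\setminus A_U$ is Cantor-closed, then $U$ and $U\setminus{\downarrow}N$ have the same trace on $X$, so $\mu(N)=0$. Hence $\mu(U)\le\mu(A_U)$.

If $N\subseteq A_U$ is Cantor-closed, then $T$ misses ${\uparrow}N\times{\uparrow}N$. By compactness, $T$ misses $B\times B$ for some finite union $B\supseteq N$ of basic sets. So $\mu(N)\le\mu(B)\le P(\chi_B)\le\frac12$. Hence $\mu(U)\le\mu(A_U)\le\frac12$, and $F_T$ is not exact. ∎

### 5.2 Normalized previsions

**Theorem 5.4.** *There is a countable Hausdorff space $X$ such that $\mathcal LX$ is locally convex, but some normalized Hoare prevision on $X$ lies above no normalized linear prevision. In particular, Lemma 3.4 and Theorem 4.11 of [GL17] are false when $\bullet$ is "$1$".*

*Proof.* Let $S$ be the set of finite words over $\mathbb N$, and let $\ell(t)$ be one plus the sum of the letters of $t$. Put
$$X=\{(t,k)\mid t\in S,\ 1\le k\le\ell(t)\}.$$
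Declare $U$ open if $(t,k)\in U$ implies $(tj,k)\in U$ for all but finitely many $j\in\mathbb N$.

For $N\subseteq S$, write $N^{(k)}=X\cap(N\times\{k\})$. Let $N_{t,J}=\{t\}\cup\{tju\mid j\ge J,\ u\in S\}$. The sets $S^{(k)}$ and $N_{t,J}^{(k)}$ are clopen, and they separate points.

*Local convexity.* We use the standard argument for the consonance of $k_\omega$-spaces; compare [DGL95]. Let $\mathcal U$ be a Scott-open family of open sets, and let $U\in\mathcal U$ be non-empty. Enumerate $U$ as $x_0,x_1,\dots$. For $x_i=(t,k)$, let $L_i$ be the compact set consisting of $x_i$ and the points $(tj,k)$ that lie in $U$. Put $K_n=L_0\cup\dots\cup L_n$.

Suppose that each $K_n$ has an open neighborhood $U_n\subseteq U$ outside $\mathcal U$. The set $V_n=\bigcap_{m\ge n}U_m$ is open, because each $L_i$ is contained in all but finitely many $U_m$. The sets $V_n$ increase to $U$ and none is in $\mathcal U$, which is impossible. So all open neighborhoods of some $K_n$ belong to $\mathcal U$, and $X$ is consonant.

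The same proof applies to the finite copowers of $X$. By (C), $\mathcal LX$ is locally convex.

*The prevision.* Let
$$G_t(h)=\sum_{k=1}^{\ell(t)}2^{-k}h(t,k),\qquad F=\sup_{t\in S}G_t.$$
Then $F$ is a subnormalized Hoare prevision. Lower semicontinuity gives $G_t(h)\le\liminf_jG_{tj}(h)$, and $G_{tj}(\mathbf 1)$ tends to $1$ as $j\to\infty$. Hence $F(\mathbf 1+h)\ge1+G_t(h)$ for every $t$, so $F$ is normalized.

Suppose that $\nu$ is a continuous probability valuation below $F$. We have $\nu(S^{(k)})\le F(\chi_{S^{(k)}})\le2^{-k}$. The sets $S^{(k)}$ partition $X$, so $\nu(S^{(k)})=2^{-k}$ for all $k$.

Fix $t$, and let $k=\ell(t)+1$. Every $G_u$ takes a value at most $1$ at the function that equals $2$ on $N_{t,J}^{(1)}$, $2^k$ on $(S\setminus N_{t,J})^{(k)}$, and $0$ elsewhere. Therefore
$$2\,\nu\bigl(N_{t,J}^{(1)}\bigr)+2^k\,\nu\bigl((S\setminus N_{t,J})^{(k)}\bigr)\le1.$$
Since $(t,k)\notin X$, the open sets $(S\setminus N_{t,J})^{(k)}$ increase to $S^{(k)}$ as $J\to\infty$. The second term thus tends to $1$, and the first to $0$.

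So every point of the countable set $S^{(1)}$ has open neighborhoods of arbitrarily small valuation. By countable subadditivity, $\nu(S^{(1)})=0$. This contradicts $\nu(S^{(1)})=\frac12$. ∎

### 5.3 Lenses

**Theorem 5.5.** *There are a pointed algebraic dcpo $X$ and a normalized fork on $X$ that is not of the form $(\inf L,\sup L)$ for any set $L$ of continuous valuations. So the erratic isomorphism with lenses fails over $X$ for all three values of $\bullet$, although it holds with quasi-lenses.*

*Proof.* Let $I$ be an uncountable set, and let $J$ be the set of partial injections from $I$ to $\mathbb N$. Let $X$ be the disjoint union of $\mathcal P(I)$ and $J$. Order each part by inclusion, and put $A\le f$ when $A\in\mathcal P(I)$ is contained in the domain of $f\in J$. This is a pointed algebraic dcpo. Its compact elements are the finite sets and the finite partial injections.

Let $F^-(h)=h(I)$ and $F^+(h)=\sup_{x\in X}h(x)$. Both are normalized, and the first of Walley's inequalities is clear. Any finite subset of $I$ and any compact element have a common upper bound. So every open neighborhood of the point $I$ is dense in $X$, which gives the second inequality. Thus $(F^-,F^+)$ is a fork.

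Let $\nu$ be a continuous valuation between $F^-$ and $F^+$. Then $\nu(X)=1$, and $\nu({\uparrow}\{i\})=1$ for all $i\in I$. For fixed $n$, the open sets $U_{i,n}=\{f\in J\mid f(i)=n\}$ are pairwise disjoint, so only countably many have non-zero valuation.

Choose $i$ such that $\nu(U_{i,n})=0$ for all $n$. Then $\nu(J\cap{\uparrow}\{i\})=0$, where $J$ is open. Modularity gives $\nu(J)+1\le1$, so $\nu(J)=0$. But $F^+(\chi_J)=1$, so $F^+$ is not a supremum of such valuations.

The last claim follows from Theorem 4.3, since $X$ is locally compact and sober. ∎

## 6 Conclusion

The powercone models always embed into the prevision models. Once lenses are replaced by quasi-lenses, the only obstruction to surjectivity is the exactness of sublinear previsions. Exactness follows from completeness properties that do not imply local convexity, and it is equivalent to being quasi-Polish for sober Borel spaces. Of the extra hypotheses in [GL24], almost open addition and compactness can be dropped in the erratic case with quasi-lenses. Some extra hypothesis is unavoidable for lenses, and in the normalized angelic case.

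We do not have a description of $\mathtt{AP}$-exactness in terms of the topology of $X$ alone for arbitrary spaces. Nor do we know whether every $\mathtt{AP}_1$-exact space is $\mathtt{AP}$-exact. The converse implication fails, by Theorem 5.4.

## References

- [dB13] M. de Brecht. Quasi-Polish spaces. *Ann. Pure Appl. Logic* 164, 2013.
- [dB18] M. de Brecht. A generalization of a theorem of Hurewicz for quasi-Polish spaces. *Log. Methods Comput. Sci.* 14(1), 2018.
- [dB21] M. de Brecht. Constructing the space of valuations of a quasi-Polish space as a space of ideals. arXiv:2106.15780.
- [dBGJL19] M. de Brecht, J. Goubault-Larrecq, X. Jia, Z. Lyu. Domain-complete and LCS-complete spaces. *Electron. Notes Theor. Comput. Sci.* 345, 2019.
- [DGL95] S. Dolecki, G. H. Greco, A. Lechicki. When do the upper Kuratowski topology (homeomorphically, Scott topology) and the co-compact topology coincide? *Trans. Amer. Math. Soc.* 347, 1995.
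- [GHK+03] G. Gierz, K. H. Hofmann, K. Keimel, J. D. Lawson, M. Mislove, D. S. Scott. *Continuous Lattices and Domains*. Cambridge University Press, 2003.
- [GL07] J. Goubault-Larrecq. Continuous previsions. *CSL*, 2007.
- [GL17] J. Goubault-Larrecq. Isomorphism theorems between models of mixed choice. *Math. Structures Comput. Sci.* 27(6), 2017.
- [GL24] J. Goubault-Larrecq. Isomorphism theorems between models of mixed choice (revised). arXiv:2411.13500.
- [GL24b] J. Goubault-Larrecq. Weak distributive laws between monads of continuous valuations and of non-deterministic choice. arXiv:2408.15977.
- [GL26] J. Goubault-Larrecq. Just previsions. arXiv:2605.10173.
- [GLb] J. Goubault-Larrecq. When is $\mathcal L(X)$ locally convex? topological? Blog post, topology.lmf.cnrs.fr/?p=10084.
- [Hec97] R. Heckmann. Abstract valuations: a novel representation of Plotkin power domain and Vietoris hyperspace. *MFPS*, 1997.
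- [Joh82] P. T. Johnstone. *Stone Spaces*. Cambridge University Press, 1982.
- [Kec95] A. S. Kechris. *Classical Descriptive Set Theory*. Springer, 1995.
- [Kei08] K. Keimel. Topological cones: functional analysis in a $T_0$-setting. *Semigroup Forum* 77, 2008.
- [KP09] K. Keimel, G. Plotkin. Predicate transformers for extended probability and non-determinism. *Math. Structures Comput. Sci.* 19, 2009.
- [KP17] K. Keimel, G. Plotkin. Mixed powerdomains for probability and nondeterminism. *Log. Methods Comput. Sci.* 13(1), 2017.
- [Mis00] M. Mislove. Nondeterminism and probabilistic choice: obeying the laws. *CONCUR*, 2000.
- [Sol94] S. Solecki. Covering analytic sets by families of closed sets. *J. Symbolic Logic* 59, 1994.
- [TKP09] R. Tix, K. Keimel, G. Plotkin. Semantic domains for combining probability and non-determinism. *Electron. Notes Theor. Comput. Sci.* 222, 2009.
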